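\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\An}{\mathcal A^{\underline\nu}}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\db}{\bar\partial}
\newcommand{\ov}{\overline}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Conjugacy classes are connected manifolds]{Conjugacy classes of analytic interval maps are connected manifolds: a short proof}
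\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and van Strien proved that, among real analytic interval maps with critical points of fixed orders, the topological conjugacy class of a map with only hyperbolic cycles is a connected real analytic submanifold of explicit finite codimension. We give a shorter proof, starting from the same rigidity theorems. We write down holomorphic equations for the class and count them by a Fredholm index. External maps, the mating theorem, local connectivity and density of hyperbolicity are not needed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Sullivan proposed to view the topological conjugacy class of a one-dimensional map as an infinite dimensional Teichm\"uller space. In particular he conjectured that such a class is a connected manifold when all cycles are hyperbolic, see \cite[\S1]{CvS1}. For hybrid classes of quadratic-like maps this goes back to Douady--Hubbard \cite{DH1} and Lyubich \cite{Ly}. For real analytic unimodal maps the manifold structure is due to Avila--Lyubich--de Melo \cite{ALM} and Clark \cite{C}.

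The general real analytic case was settled by Clark and van Strien \cite{CvS2}. They attach to an interval map a locally connected pruned Julia set and a discontinuous external circle map. They then prove a mating theorem, and use density of hyperbolicity \cite{KSS2} to carry the manifold structure and the codimension over from hyperbolic maps. In this paper we obtain both directly at the given map.

\medskip
Let $I=[-1,1]$ and fix integers $\underline\nu=(\ell_1,\dots,\ell_\nu)$ with $\ell_i\ge2$. The space $\An$ consists of the real analytic maps $f\colon I\to I$ which send $\partial I$ to itself, whose cycles in $\partial I$ are repelling, and whose critical points are interior points $c_1<\dots<c_\nu$ of orders $\ell_1,\dots,\ell_\nu$. Write $\Omega_a$ for the complex $a$-neighbourhood of $I$. Let $\A_a$ be the Banach space of real functions which are holomorphic on $\Omega_a$ and continuous on its closure, and put $\An_a=\An\cap\A_a$. A subset of $\An$ is open if its trace on each $\An_a$ is open.

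A cycle is \emph{hyperbolic} if its multiplier is not $0$ or $\pm1$. Suppose that all cycles of $f\in\An$ are hyperbolic. Then $\T_f$ is the set of $g\in\An$ with the same property which are conjugate to $f$ by an increasing homeomorphism matching the critical points. We write $\zeta(f)$ for the largest number of critical points in attracting basins whose orbits are infinite and pairwise disjoint.

\begin{thmx}[Manifold structure]\label{thmA}
Let all cycles of $f\in\An$ be hyperbolic. Then
\begin{enumerate}
\item $\T_f$ is an embedded real analytic submanifold of $\An$, modelled on a family of Banach spaces, of codimension $\nu-\zeta(f)$;
\item for every $a>0$, the slice $\T_f\cap\An_a$ is an embedded real analytic Banach submanifold of $\An_a$ of codimension $\nu-\zeta(f)$.
\end{enumerate}
\end{thmx}

\begin{thmx}[Connectedness]\label{thmB}
If $g\in\T_f$ and $f,g\in\An_a$, then $f$ and $g$ are joined by a real analytic path in $\T_f\cap\An_a$.
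\end{thmx}

These are Theorems A and B(1) of \cite{CvS2}. The further results of that paper, on contractibility, laminations and parabolic cycles, are not reproved here.

As in \cite{CvS2}, the ambient manifold is the one cut out of $\A_a$ by the equations at $\partial I$ and at the $c_i$. The condition $f(I)\subset I$ is not open, and neither is the absence of non-real critical points in $\Omega_a$, which is also listed in \cite{CvS2} and which we do not impose. Our local equations for $\T_f$ are valid with or without these conditions. Statement (1) means that the slices in (2) are the Banach pieces of $\T_f$, and that the topology they generate is the one induced from $\An$.

\subsection{Results which we use}
The \emph{real Julia set} $X$ of $f$ is the complement in $I$ of the attracting basins. Like \cite{CvS2}, we rely on the following two theorems, and on the complex bounds of \cite{CvST}, which are stated as Theorem~\ref{thm:cb}.

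\begin{thm}[Quasisymmetric rigidity {\cite[Theorem 1.1]{CvS1}}]\label{thm:qs}
If $g\in\T_f$, then the conjugacy between $f$ and $g$ can be chosen quasisymmetric.
\end{thm}

\begin{thm}[Line fields {\cite[\S3]{RvS}}]\label{thm:lf}
The set of complex points whose $f$-orbits converge to $X$ supports no measurable invariant line field.
\end{thm}

We also use standard real facts from \cite{dMvS,vSV}. There are no wandering intervals and only finitely many attracting cycles. Along orbits in $X$ which avoid a given neighbourhood of the critical points, $|Df^n|$ grows at a uniform exponential rate (Ma\~n\'e's theorem). Real pullbacks of short intervals meeting $X$ are uniformly short (the contraction principle).

\subsection{Notation and terminology}
We write $z_k=f^k(z)$, and $D(z,r)$ for a round disc. Preimages are taken in a small fixed complex neighbourhood of $I$. \emph{Symmetric} refers to complex conjugation, and qc and qs stand for quasiconformal and quasisymmetric. The interior of a subset of $\R$ is taken in $\R$. A \emph{gap} is a component of $I\setminus X$, and $\nu'$ is the number of critical points in $X$.

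\section{Organisation and outline of the proof}

In Part A we restrict $f$ to a branched covering $f\colon U\to V$, where $\ov U$ is a neighbourhood of $X$. This is a variant of the pruned polynomial-like maps of \cite{CvS2}, and the idea of such a structure is due to that paper. We obtain it by compactness from one expansivity statement, which is proved in the appendix.

In Part B we attach to each $g$ near $f$ two qc maps. The first, $H$, conjugates $f$ to $g$ on $\partial U$. The second, $w$, integrates the $f$-invariant Beltrami coefficient which agrees with that of $H$ outside $U$. This is the construction behind mating \cite{DH1,Ly}. A real map $g$ is conjugate to $f$ near $X$ when $w=H$ outside $U$, and this equality holds on $\T_f$. Along any holomorphic curve of maps, the leading Taylor coefficient of $w-H$ is a vertical vector field in the sense of \cite{Ly}. Vertical fields form a space of dimension $\nu'$, so $\nu'$ scalar equations already force $w=H$.

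The main differences from \cite{CvS2} are the following.
\begin{enumerate}
\item We need no local connectivity, no external map, and no complex structure in the attracting basins. Complex bounds are quoted only for persistently recurrent critical points.
\item No hyperbolic approximation of $f$ is used. Thus there is no comparison of different classes and no continuity argument for tangent spaces.
\item The codimension is the index of $1-f_*$ on a Bergman space. That this operator is injective is Thurston's contraction argument \cite{DH2,Ep}.
\item The equations are defined on $\An_a$ itself, so the slices are embedded from the start.
\end{enumerate}

The closest work to Part B is that of Lin, Shen and Wang \cite{LSW}. They treat generalised polynomial-like maps, where $U\Subset V$, and describe a hybrid class by fixed points of a mating map. Their codimension count goes through straightening to polynomials. In our setting $\partial U$ and $\partial V$ in general share arcs.

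\part*{Part A: Markov neighbourhoods of the real Julia set}

\section{Expansion near the real line}

Throughout, all cycles of $f$ are hyperbolic. Call turning points and attracting periodic points \emph{special}.

\begin{lem}\label{lem:sep}
If $x\ne y$ lie in $X$, then for some $k$ a special point lies strictly between $x_k$ and $y_k$. Consequently, if $g\in\T_f$ tends to $f$ in $C^\infty(I)$, then the conjugacy $h$ tends to the identity uniformly on $X$.
\end{lem}
\begin{proof}
Otherwise all iterates are monotone on $[x,y]$. This interval is not wandering, so it contains a gap. The gap is mapped homeomorphically onto gaps, and eventually onto one containing an attracting periodic point, a contradiction.

The conjugacy preserves the order of the critical points and of the periodic points of each period. So it sends each special point to its continuation. If $(x,y)$ is a limit of points of the graphs of $h|X$, then $x,y\in X$ and no special point separates $x_k$ from $y_k$. Hence $x=y$.
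\end{proof}

Say that $z$ is \emph{linked} to a nearby point $x$ if the segment from $f(x)$ to $f(z)$ lifts to a path from $x$ to $z$. This is a closed condition. If $f(x)$ is real and $f(z)$ is not, it says that one branch of $f^{-1}$ on a closed half-disc sends $f(x)$ to $x$ and $f(z)$ to $z$. The next two results are proved in the appendix.

\begin{prop}\label{prop:metric}
On the non-real points near $X$ there is a conformal metric $\rho$, comparable to $|dz|/|\im z|$, such that $\|Df(z)\|_\rho\ge1+\kappa(\im z)^2$ for some $\kappa>0$, whenever $f(z)\notin\R$.
\end{prop}

In particular, a $\rho$-ball of radius at most one pulls back univalently along any orbit close to $X$, into $\rho$-balls of the same radius.

\begin{thm}[Expansivity]\label{thm:exp}
For all small $\delta>0$ the following holds. If $x\in X$, and for every $k\ge0$ the point $z_k$ is linked to $x_k$ with $|z_k-x_k|\le\delta$, then $z=x$.
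\end{thm}

\begin{cor}\label{cor:shrink}
There is $\delta'>0$ with the following property. Let $x\in X$, let $|z_n-x_n|<\delta'$, and let $z_k$ be linked to $x_k$ for $k<n$. Then $|z_k-x_k|\le\delta$ for $k\le n$, and $|z-x|\to0$ uniformly as $n\to\infty$.
\end{cor}
\begin{proof}
By compactness, for each $\epsilon>0$ there is $n_0$ such that orbits which are linked and $\delta$-close for $n_0$ steps start $\epsilon$-close. Choose $\epsilon$ so that one pullback of an $\epsilon$-disc has diameter less than $\delta$. Choose $\delta'$ so that the same is true of the first $n_0+1$ pullbacks of a $\delta'$-disc. Now use descending induction on $k$.
\end{proof}

\section{Fine real partitions extend to the complex plane}

\begin{defn}
A \emph{real partition} is a pair $(M,Q)$ as follows.
\begin{itemize}
\item $M\subset\R$ is a neighbourhood of $X$ made of finitely many compact intervals, each meeting $X$. It misses the orbits of the attracted critical points. Moreover $f^{-1}(M)\cap\R\subset\inter M$, and only points of $X$ stay in $M$ forever.
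\item $Q\subset\inter X$ is finite, and $f(Q)\subset Q$.
\item The grand orbit of $Q\cup\partial M$ contains no critical point and no attracting cycle.
\end{itemize}
Its \emph{intervals} $J$ are the components of $\inter M\setminus Q$, and its \emph{mesh} is $\max|J|$.
\end{defn}

Each interval $J$, and each component of $f^{-1}(J)\cap\R$, meets $X$.

There are real partitions of arbitrarily small mesh. To get $M$, enlarge $I$ slightly and remove small trapping intervals around the attracting cycles, choosing generic endpoints. Then take those components of a high preimage which meet $X$. To get $Q$, note that the iterates of an interval in $X$ cover all but finitely many points of a periodic interval in $X$. This contains infinitely many cycles, since otherwise all its points would converge to, and hence land on, repelling cycles. So the preimages of cycles which are not hit by critical orbits are dense in $\inter X$.

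\begin{defn}
A \emph{Markov neighbourhood} over $(M,Q)$ is a union $V$ of disjoint symmetric Jordan domains $V_J$, with $V_J\cap\R=J$, satisfying the following.
\begin{itemize}
\item If $J=(q,q')$, then $\partial V_J$ consists of two symmetric arcs $s_q\ni q$ and $s_{q'}\ni q'$, the \emph{sides}, and two further arcs, the \emph{roofs}. These arcs are smooth off $Q$ and meet each other and $\R\setminus Q$ transversally. Different $\ov V_J$ meet only in a common side.
\item For $q\in Q$, a subarc of the open arc $s_q^\circ$ is mapped onto $s_{f(q)}$. The points of $Q$ are the only ones which stay in these subarcs forever.
\item Let $U$ be the union of the components $U_i$ of $f^{-1}(V)$ which meet $\R$. Then each $U_i$ contains at most one critical point, and $\ov U\subset V\cup\bigcup_{q\in Q}s_q^\circ$.
\end{itemize}
\end{defn}

Thus $U\subset V$, and $\ov U$ is a neighbourhood of $X$ made of chains of closed discs glued along sides. Near $Q$ the sides are self-similar. So the $U_i$, the $V_J$ and their upper halves are quasidiscs with rectifiable boundaries.

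\begin{thm}\label{thm:markov}
Given $a>0$, there is a finite set $Q_0$ such that every real partition with $Q\supset Q_0$ and sufficiently small mesh has a Markov neighbourhood with $\ov V\subset\Omega_a$. Such partitions exist, and the germs of the sides at $\partial M$ can be prescribed.
\end{thm}

\begin{proof}
Decrease $\delta'$ so that $\delta'<a$, and so that a pullback by $f$ of a set of diameter $\delta'$ has diameter less than $\delta$ and contains at most one critical point.

\smallskip\noindent\emph{Step 1: the escaping set.}
Let $M_0$ come from some real partition, and put $N=M_0\times[-\eta,\eta]$ with $\eta$ small. Let $E$ be the set of points whose orbit reaches $\C\setminus(N\cup\R)$ when it first leaves $N$. It is open and symmetric, and a point of $N$ lies in $E$ if and only if its image does. Its upper half $E^+$ is connected. Indeed, a bounded component of $E$ would lie in $N$ and be mapped onto another bounded component, so its points would never leave $N$.

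\smallskip\noindent\emph{Step 2: cross-cuts.}
A \emph{cross-cut} at $q\in\R$ is a symmetric arc $\sigma_q\subset E\cup\{q\}$ which crosses the strip $|\im z|\le2\eta$. Choose a finite set which is $\delta'/10$-dense in a real neighbourhood of $I$ and has no critical point in its grand orbit. We take it to consist of a forward invariant set $Q_0\subset\inter X$ and of points outside $X$. Through the latter draw vertical segments. Through the cycles in $Q_0$ draw the imaginary axes of linearising coordinates, and pull these back to the rest of $Q_0$. For small $\eta$, which we now fix, all these arcs are cross-cuts. They divide the strip near $I$ into \emph{coarse cells} of diameter less than $\delta'$. The non-real part of the boundary of such a cell lies in $E$, so $E^+$ meets the closed cell in a connected set.

Let $(M,Q)$ have small mesh and $Q\supset Q_0$. At a periodic point $p\in Q\setminus Q_0$ we imitate the proof that rays land at repelling points \cite[\S18]{Mi}. Let $\iota$ be the inverse of the return map at $p$, followed by complex conjugation if the multiplier is negative. The points landing on $\R$ form a meagre set, and no neighbourhood of $p$ stays in $N$. So $E$ accumulates at $p$. Join some $z\in E^+$ near $p$ to $\iota(z)$ by a path in $E^+$ within the coarse cell. By Corollary~\ref{cor:shrink} the $\iota$-iterates of this path are defined and shrink to $p$. They lie in $E^+$.

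The quotient by $\iota$ of an upper half-neighbourhood of $p$ is an annulus or a M\"obius band. A high iterate of the path projects to a generator of its fundamental group. Put this loop in general position and split it into simple loops. One of them has odd homotopy class, and so is again a generator. Smoothing, lifting and reflecting it gives an invariant symmetric arc through $p$ in $E\cup\{p\}$. Pull these arcs back to the rest of $Q$, and take short arcs with the prescribed germs at $\partial M$. Finally extend them, one at a time, to disjoint cross-cuts inside their coarse cells.

Let $\sigma$ be the union of the $\sigma_q$ with $q\in Q\cup\partial M$. Near $Q$ we have $f(\sigma)\subset\sigma$. Let the \emph{cell} $S_J$ be the part of the open strip between the cross-cuts at $\partial J$. Its diameter is less than $\delta'$.

\smallskip\noindent\emph{Step 3: isolation.}
For a component $J'$ of $f^{-1}(J)\cap\R$, let $S'$ be the component of $f^{-1}(S_J)$ containing $J'$. Let $Y_{J'}$ be the closure of the intersection of $S'$ with the cell containing $J'$. Put $Y=\bigcup Y_{J'}$ and
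\[
\F A=Y\cap f^{-1}(A),\qquad L=\bigcup_{k\ge0}\F^kM\ \cup\ \bigcap_{k\ge0}\F^k\C .
\]
The set $L$ is compact and $\F L\subset L$. We claim that $L$ tends to $X$ as the mesh tends to zero.

To $z\in Y_{J'}$ assign a point $b(z)\in J'\cap X$. Then $|z-b(z)|\le\delta$. Join $f(z)$ to $\ov J$ within one half of $S_J$ and lift this path. We see that $z$ is linked to a point of $\ov{S'}\cap f^{-1}(\ov J)$. This set is connected and contains $b(z)$, and its diameter tends to zero with the mesh. To $z\in M\setminus Y$ assign a nearest point $b(z)\in X$. If $z\in Y$ and $f(z)\in Y\cup M$, then $|f(b(z))-b(f(z))|$ is at most twice the mesh, because only adjacent cells have intersecting closures.

The orbit of a point of $L$ stays in $Y$ until it reaches $M$. So for any limit $z$ of such points there is $x\in X$ with $z_k$ linked and $\delta$-close to $x_k$, either forever or until $z_k=x_k$. By Theorem~\ref{thm:exp}, $z=x$. This proves the claim.

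Fix a partition for which $L\subset\inter N$. Then $L\cap E=\emptyset$. Since $Y\cap\R\subset\inter M$, we get $\F L\cap\sigma\subset Q$.

\smallskip\noindent\emph{Step 4: trapping.}
We use the usual construction of an attractor block \cite{Co}: \emph{a compact symmetric set $C\supset L$ with $\F C\subset C$ has arbitrarily small compact symmetric neighbourhoods $A$ with $\F A\subset\inter A$.} Indeed, $\F^k\C$ decreases to a subset of $C$. So for a small compact neighbourhood $A_0$ of $C$, all $\F^kA_0$ are close to $C$, and $\F^nA_0\subset\inter A_0$ for some $n\ge1$. Choose compact sets $A_1,\dots,A_{n-1}$ with $\F A_{k-1}\subset\inter A_k$, so tightly that $\F A_{n-1}\subset\inter A_0$. Take $A=\bigcup A_k$.

Choose short symmetric arcs $s_q\subset\sigma_q$ so that, for $q\in Q$, the pullback of $s_{f(q)}$ lies in $s_q^\circ$. This is possible because the cycles in $Q$ are repelling. Let $s=\bigcup s_q$ and $C=L\cup\bigcup_{k\ge0}\F^ks$. By the statement above, applied to $L$, the set $C$ is close to $L$. Hence $\F C$ meets $\sigma$ only near $Q$, where $\sigma$ is invariant. By induction on $k$ this gives $\F C\cap\sigma\subset\bigcup_{q\in Q}s_q^\circ$. Apply the statement to $C$, with $A\subset N$ so small that
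\begin{equation}\label{eq:trap}
\F A\cap\sigma\subset\textstyle\bigcup_{q\in Q}s_q^\circ .
\end{equation}

Let $P_J$ be the component of $S_J\cap\inter A$ containing $J$. Let $P'$ be a component of $f^{-1}(P_J)$ with real trace $J'$, and let $J''$ be the interval containing $J'$. A path in $P'$ which starts on $J'$ lies in $\F A$ until it reaches $\partial S_{J''}$. By \eqref{eq:trap} the image of such a boundary point would lie on $\sigma$, and not in $P_J$. Thus $P'\subset S_{J''}$ and $\ov{P'}\subset\F A$. So $\ov{P'}$ is a compact subset of $P_{J''}\cup\bigcup_{q\in Q}s_q^\circ$.

Fill in the holes of each $P_J$. In the resulting simply connected domain, join the ends of the two sides by symmetric roofs, running so close to the boundary that the domain $V_J$ between them contains $J$ and all the sets $\ov{P'}\cap S_J$. Each $U_i$ lies in the filling of some $P'$. Hence $V=\bigcup V_J$ is as required.
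\end{proof}

\section{The dynamics in a Markov neighbourhood}

Fix a Markov neighbourhood close to $X$. Put $\Gamma=\partial U\cup\partial V$ and $Q_1=\ov U\cap f^{-1}(Q)$. Note that $\partial U$ includes the sides shared by two pieces $U_i$. Let $K$ be the set of points which stay in $\ov U$ forever. Then $K\cap\R=X$.

\begin{lem}\label{lem:boundary}
Let $O$ be a sufficiently thin neighbourhood of $\partial U$. Then:
\begin{enumerate}
\item only the points of $Q_1$ stay in $O$ forever, and $f(\Gamma\cap O)\cap O\subset\Gamma$;
\item there are $C,\lambda>1$ such that on $\{z:z_0,\dots,z_{n-1}\in O\}$ the map $f^n$ is at most $C$-to-one and $|Df^n|\ge\lambda^n/C$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $f(\partial U)\subset\partial V$, and $\partial U\cap\partial V$ consists of the subarcs of sides named in the definition. So only $Q_1$ stays in $\partial U$. By compactness, an orbit segment in $O$ follows an orbit in $Q_1$, except for a bounded number of final steps. These orbits land on repelling cycles, and $\ov O$ contains no critical point. This gives (2) and the first part of (1). A point of $(\Gamma\cap O)\setminus\partial U$ is mapped close to a corner of $V$, and so out of $O$.
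\end{proof}

\begin{lem}\label{lem:K}
The set $K$ has empty interior and supports no invariant line field.
\end{lem}
\begin{proof}
Suppose that $z\in K$ and $z_{n}\to y\notin\R$ along a subsequence. By Proposition~\ref{prop:metric}, $|Df^n(z)|\to\infty$ along it. So no $z_n$ is interior to $K$, and neither is $y$. A small disc about $y$ pulls back with bounded distortion to arbitrarily small neighbourhoods of $z$. Hence $z$ is not a density point of $K$. Thus almost every orbit in $K$, and every orbit in $\inter K$, converges to $X$. The second claim follows from Theorem~\ref{thm:lf}.

The interior of $K$ is forward invariant. It misses $X$, in which preimages of repelling points are dense, and it misses $\partial U$. So $f$ is injective on each of its components. Such a component is wandering, or is mapped into a periodic one in which orbits tend locally uniformly to the boundary. In either case some disc has univalent and pairwise disjoint iterates. These carry an invariant line field, which is impossible.
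\end{proof}

\begin{lem}\label{lem:series}
Let $G$ be the upper or the lower half of $V_J\setminus\ov U$. Then $\sum_\phi\sup_G|\phi'|^2<\infty$, where $\phi$ runs over the inverse branches of all iterates of $f\colon U\to V$.
\end{lem}
\begin{proof}
The sets $\phi(G)$ are disjoint. By Koebe's theorem it therefore suffices that the branches extend univalently to a fixed disc about each $z\in\ov G$. For $z\notin\R$ this follows from Proposition~\ref{prop:metric}. If $z\in\R$, then $z\notin X$, so its preimages in $\ov U$ lie in the open set $V\setminus X$. There all further branches exist, since the critical orbits of $f\colon U\to V$ lie in $X$.
\end{proof}

\section{A conjugacy on $\partial U$ extends to $U$}

\begin{prop}[Pullback argument]\label{prop:pullback}
Let $g\in\T_f$, with qs conjugacy $h$. Let $H\colon\C\to\C$ be a symmetric qc map such that $g$ is holomorphic near $H(\ov U)$ and $g\circ H=H\circ f$ on $\partial U$. Assume that $H=h$ on $X\cap\partial U$ and that $h(X\cap U_i)\subset H(U_i)$ for each $i$. Then there is a symmetric qc map $H_\infty$ which equals $H$ off $U$, equals $h$ on $X$, conjugates $f$ to $g$ on $\ov U$, and has $\db H_\infty=0$ almost everywhere on $K$.
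\end{prop}
\begin{proof}
We first arrange that $H=h$ on $X$. Let $J'=U_i\cap\R$, and consider the qs map $\psi=H^{-1}\circ h$ near $X\cap\ov{J'}$. An endpoint $e$ of $J'$ which lies in $X$ is mapped to a cycle with multipliers $\lambda_f$ and $\lambda_g$. Both $|h(x)-h(e)|$ and $|H(x)-H(e)|$ are comparable to $|x-e|^{\log|\lambda_g|/\log|\lambda_f|}$. For $H$ this holds along the side through $e$, and hence in all directions. Thus $|\psi(x)-e|\asymp|x-e|$. Near an endpoint outside $X$ we may redefine $\psi$, away from $X$, to be the identity. Now $\psi$, extended by the identity, is a qs self-map of the boundary of the upper half of $U_i$. Extend it to a symmetric qc self-map of $U_i$, and let $H_0=H\circ\psi$.

By the argument principle, $g$ maps $H(U_i)$ properly onto $H(f(U_i))$, with the same degree as $f|U_i$. Suppose that $H_n=H$ off $U$ and $H_n=h$ on $X$. Then $H_n$ matches the critical values. So on each $U_i$ there is a unique lift $H_{n+1}$ with $g\circ H_{n+1}=H_n\circ f$ and with boundary values $H$. Put $H_{n+1}=H$ off $U$. This map is symmetric and increasing on $\R$, so it equals $h$ on $X$. Its dilatation is at most that of $H_n$.

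The sequence $H_n$ is eventually constant at each point off $K$. By Lemma~\ref{lem:K} it converges to a qc conjugacy $H_\infty$. The Beltrami coefficient of $H_\infty$ is invariant, so it vanishes on $K$ by the same lemma.
\end{proof}

\part*{Part B: Equations for the conjugacy class}

\section{The vertical space has dimension $\nu'$}

Fix $f\in\An_a$ and a Markov neighbourhood with $\ov V\subset\Omega_a$. Let $\B$ be the set of complex maps $g$ near $f$ in $\A_a\otimes\C$ which agree with $f$ on $\partial I$ and have a critical point $c_i(g)$ of order $\ell_i$ near each $c_i$. Here $c_i(g)$ is the simple zero of $g^{(\ell_i-1)}$, and the remaining conditions are independent conditions on jets. So $\B$ is a complex manifold of finite codimension. Its tangent space $T_f\B$ consists of the $v$ with $v(\pm1)=0$ and
\begin{equation}\label{eq:tangent}
v(z)=v(c_i)+O\big((z-c_i)^{\ell_i-1}\big)\quad\text{at each }c_i .
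\end{equation}

Let $\QQ$ be the Banach space of holomorphic functions in $L^{3/2}(U)$. Let $\mathcal E$ be the space of continuous functions $\alpha\in W^{1,3}_{\rm loc}(\C)$ which are holomorphic off $\ov U$ and vanish at infinity. We identify two such functions if they agree off $U$. The pairing
\[
\langle\alpha,q\rangle=\int_Uq\,\db\alpha
\]
identifies $\mathcal E$ with $\QQ^*$. Indeed, each functional is given by an element of $L^3(U)$, whose Cauchy transform lies in $\mathcal E$. If $\alpha=0$ off $U$, then $\alpha\in W_0^{1,3}(U)$ pairs trivially. Conversely, suppose that $\alpha$ annihilates each Cauchy kernel on each $U_i$ with pole off $\ov U_i$. Then the Cauchy transform of $\db\alpha|U_i$ vanishes off $U_i$, and so $\alpha=0$ off $U$. This also shows that the \emph{regular} $q$, those for which each $q|U_i$ extends holomorphically beyond $\ov U_i$, are dense in $\QQ$.

\begin{defn}
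An element $\alpha\in\mathcal E$ is \emph{vertical} if $\alpha\circ f-f'\alpha$ agrees on $\partial U$ with a function $u$ which is continuous on $\ov U$, is holomorphic on $U$, and satisfies \eqref{eq:tangent} at the critical points in $U$.
\end{defn}

\begin{prop}\label{prop:vertical}
The vertical elements form a space $\mathcal V$ of dimension $\nu'$.
\end{prop}
\begin{proof}
For a function $q$ on $U$ and $z\in V$, put
\[
f_*q(z)=\sum_{y\in U,\ f(y)=z}\frac{q(y)}{f'(y)^2},\qquad Tq=(f_*q)|U .
\]
If $q\in\QQ$, the piece containing a critical point $c$ contributes at most a simple pole at $f(c)$, with residue $\Res_c(q/f')$. Let $\QQ_0\subset\QQ$ be the subspace of codimension $\nu'$ on which these residues vanish. Then $T$ maps $\QQ_0$ to $\QQ$.

Write $Tq=T(1_Oq)+T(1_{U\setminus O}\,q)$. The second term is a compact operator from $\QQ$ to $L^{3/2}(U)$, by Montel's theorem. The first is an operator $T_O$ on $L^{3/2}(U)$. By Lemma~\ref{lem:boundary}(2) and a change of variables, $\|T_O^n\|=O(\lambda^{-2n/3})$. So $1-tT_O$ is invertible for $t\in[0,1]$, and $1-tT\colon\QQ_0\to\QQ$ has closed range and finite dimensional kernel. Its index is therefore independent of $t$, and at $t=0$ it equals $-\nu'$.

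If $q=Tq$, then $\int_V|f_*q|\le\int_U|q|=\int_U|f_*q|$. So $f_*q$ vanishes on $V\setminus\ov U$, which meets every $V_J$, and hence $q=0$. Thus the annihilator of $(1-T)\QQ_0$ has dimension $\nu'$.

It remains to see that this annihilator is $\mathcal V$. The critical values of $f|U$ lie in $U$, so we may represent $\alpha\in\mathcal E$ by a function vanishing near them. Put $f^*\alpha=(\alpha\circ f)/f'$ and $\varphi=f^*\alpha-\alpha$. Since $\db\alpha=0$ off $U$, a change of variables gives $\langle\alpha,Tq-q\rangle=\int_Uq\,\db\varphi$. By Stokes' theorem, this vanishes on $\QQ_0$ if and only if there are constants $a_i$ with
\[
\oint_{\partial U_i}(\varphi-a_i/f')\,q\,dz=0\quad\text{for all $i$ and all regular $q$}.
\]
This holds if and only if the boundary values of $\varphi-a_i/f'$ extend holomorphically to $U_i$. (To get the extension, cut $1/f'$ off near the critical point and subtract the Cauchy transform of the $\db$-derivative.) After multiplication by $f'$, this is the definition of a vertical element.
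\end{proof}

\section{Conjugacy near $X$ is given by $\nu'$ equations}

Let $0\le\chi\le1$ be a smooth symmetric function, supported in $O$ and equal to $1$ near $\partial U$. Let $g\in\B$, and let $\theta$ be a small $C^1$ function supported in a fixed large disc. The auxiliary parameter $\theta$ is used only in Proposition~\ref{prop:onto}. Define $H=H_{g,\theta}$ by
\begin{equation}\label{eq:H}
H(z)=z+(1-\chi(z))\,\theta(z)+\chi(z)\big(g^{-1}(H(f(z)))-z\big),
\end{equation}
where $g^{-1}$ is the branch with values near $z$.

By Lemma~\ref{lem:boundary} this recursion terminates off $Q_1$, and $H$ is uniformly close to the identity. On a given compact subset of $\C\setminus Q_1$ it is $C^1$ close to the identity. Near $Q_1$ we have $g\circ H=H\circ f$, so there $H$ is obtained by conformal pullback from fundamental annuli around the cycles. Hence $H$ extends continuously to $Q_1$ and is quasiregular with small dilatation. It is the identity near infinity, so it is a qc homeomorphism. It depends holomorphically on $(g,\theta)$, and so does its Beltrami coefficient $\mu_H\in L^\infty$, see \cite{BR}.

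Let $\mu$ be the Beltrami coefficient which equals $\mu_H$ off $U$, is $f$-invariant on $U$, and vanishes on $K$. Let $w(z)=z+O(1/z)$ be the qc map with coefficient $\mu$. Then $w-H$ depends holomorphically on $(g,\theta)$ in $W^{1,3}_{\rm loc}$, see \cite{AB}. Choose regular $q_1,\dots,q_{\nu'}$ which give a basis of $\mathcal V^*$, and define the holomorphic map
\[
\Phi(g,\theta)=\Big(\int_Uq_j\,\db(w-H)\Big)_{1\le j\le\nu'} .
\]
If $w=H$ off $U$, then $\Phi(g,\theta)=0$.

\begin{lem}\label{lem:conj}
If $g\in\T_f$ is close to $f$ and $\theta$ is small and symmetric, then $w=H$ off $U$. Conversely, if $w=H$ off $U$, then $w\circ f=g\circ w$ on $\ov U$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:sep}, both $h|X$ and $H$ are close to the identity. Both send the eventually periodic points $X\cap\partial U$ to their continuations. So Proposition~\ref{prop:pullback} applies. The map $H_\infty$ has coefficient $\mu$ and is the identity near infinity, so it equals $w$.

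For the converse, $R=w\circ f\circ w^{-1}$ is holomorphic on $w(U)$ and agrees with $g$ on the boundary.
\end{proof}

In particular $\Phi(f,\theta)=0$ for symmetric $\theta$. By complex linearity, the derivative of $\Phi$ at $(f,0)$ in the direction $(v,\theta)$ does not depend on $\theta$. We denote it by $D\Phi(v)$.

\begin{prop}\label{prop:onto}
The map $D\Phi\colon T_f\B\to\C^{\nu'}$ is onto. This remains true if we prescribe finite jets of $v$, compatible with \eqref{eq:tangent}, on a finite subset of $I\setminus M$.
\end{prop}
\begin{proof}
The derivative $\beta$ of $H$ in the direction $(v,\theta)$ satisfies
\begin{equation}\label{eq:beta}
\beta=(1-\chi)\,\theta+\chi\,(f^*\beta-v/f').
\end{equation}
The $\db$-derivative of the variation of $w$ is the invariant extension of $\db\beta|(\C\setminus U)$. So the $j$-th coordinate of $D\Phi(v)$ is
\[
\Lambda_j(\beta)=\int_{V\setminus\ov U}\hat q_j\,\db\beta-\int_Uq_j\,\db\beta,\qquad\text{where }\hat q_j=\sum_{k\ge1}f_*^kq_j .
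\]
By Lemma~\ref{lem:series} the series converges uniformly on $V\setminus\ov U$. By Stokes' theorem, $|\Lambda_j(\beta)|\le C\sup_\Gamma|\beta|$ for every $\beta\in W^{1,3}_{\rm loc}$. If $\alpha\in\mathcal V$ and $A$ is affine, then $\Lambda_j(\alpha+A)=-\langle\alpha,q_j\rangle$, and these vectors fill $\C^{\nu'}$. The image of $D\Phi$ is an affine subspace. So it suffices to approximate some $\alpha+A$, uniformly on $\Gamma$, by solutions of \eqref{eq:beta}.

Let $u$ correspond to $\alpha$. Adding $A$ to $\alpha$ adds $A\circ f-f'A$ to $u$, and this preserves \eqref{eq:tangent}. As $\partial I$ is repelling, we can thus arrange that $u(\pm1)=0$. We keep the names $\alpha$ and $u$. Extend $u$ by $\alpha\circ f-f'\alpha$ to $\ov U\cup(\Gamma\cap\operatorname{supp}\chi)$, a compact set with connected complement. By Mergelyan's theorem, $u$ is a uniform limit there of polynomials $v$, and these can also approximate the prescribed jets. After a small correction of finitely many jets, $v$ lies in $T_f\B$ and has exactly the prescribed jets. Choose $\theta$ uniformly close to $\alpha$ near $\ov V$. On $\Gamma$, the difference $e=\beta-\alpha$ satisfies
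\[
e=(1-\chi)(\theta-\alpha)+\chi\,\big(f^*e-(v-u)/f'\big).
\]
Iterating this identity and using Lemma~\ref{lem:boundary} shows that $\sup_\Gamma|e|$ is as small as we wish.
\end{proof}

So $\mathcal N=\{g\in\B:\Phi(g,0)=0\}$ is a complex submanifold of codimension $\nu'$ near $f$. From now on $\theta=0$.

\begin{prop}\label{prop:zero}
For $g\in\mathcal N$ near $f$ we have $w=H$ off $U$.
\end{prop}
\begin{proof}
Otherwise there is a holomorphic curve $g_t$ in $\mathcal N$ with $g_0=f$ such that some Taylor coefficient of $w_t-H_t$ is non-zero on $\C\setminus U$. Let $\alpha$ be the first one, the coefficient of $t^k$.

Off $\ov U$ we have $\db(w_t-H_t)=\mu_t\,\partial(w_t-H_t)$, and $\mu_0=0$. Hence $\alpha$ is holomorphic there, and $\alpha\in\mathcal E$. Let $R_t=w_t\circ f\circ w_t^{-1}$. On $\partial U$ we have $g_t\circ H_t=H_t\circ f$, and so
\[
(R_t-g_t)\circ w_t=(w_t-H_t)\circ f-(g_t\circ w_t-g_t\circ H_t)=t^k(\alpha\circ f-f'\alpha)+O(t^{k+1}).
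\]
By the maximum principle on $w_t(U)$, the left-hand side is $O(t^k)$ on all of $\ov U$. It is holomorphic in $t$, so after division by $t^k$ it converges uniformly to a continuous function $u$. On $U$ we have $u=\lim(R_t-g_t)/t^k$, which is holomorphic. Near a critical point, $R_t$ and $g_t$ both lie in the manifold of maps with a critical point of the given order. So $u$ is tangent to that manifold, which is \eqref{eq:tangent}.

Thus $\alpha\in\mathcal V$. But $\Phi(g_t,0)=0$ gives $\langle\alpha,q_j\rangle=0$ for all $j$. Hence $\alpha=0$ off $U$, a contradiction.
\end{proof}

\section{Conjugacy classes are embedded manifolds}

Let $\Sigma\subset I\setminus M$ consist of the attracting cycles and of initial pieces of the orbits of the $\nu-\nu'$ attracted critical points. Take these pieces long enough to display all coincidences, and cut them so that exactly $\zeta(f)$ points of $\Sigma$ have their image outside $\Sigma$. Say that $g$ \emph{keeps the relations} if there are points $y_g$ near the points $y\in\Sigma$ such that
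\begin{equation}\label{eq:rel}
y_g=c_i(g)\ \text{ if }y=c_i,\qquad g(y_g)=f(y)_g\ \text{ if }f(y)\in\Sigma .
\end{equation}
Every $g\in\T_f$ near $f$ does so. For real $g$ near $f$, let $X_g$ be the set of points of $I$ which are not attracted to the continuations of the attracting cycles of $f$.

\begin{lem}\label{lem:basins}
Let $g$ be real and $C^\infty$ close to $f$, and let it keep the relations. Then an increasing conjugacy $h\colon X\to X_g$ which is close to the identity and matches the critical points extends to a conjugacy on $I$ matching all critical points.
\end{lem}
\begin{proof}
The attracted critical orbits cross the fundamental intervals near the attractors in finitely many points. These have the same order and the same coincidences for $f$ and $g$. So $h$ extends to a homeomorphism $h_0$ of $I$ which is a conjugacy near the attracting cycles and along the critical orbits. Define $h_{n+1}$ lap by lap by $g\circ h_{n+1}=h_n\circ f$. All $h_n$ agree on $X$, and the sequence is eventually constant on each compact subset of a gap. The limit is the required conjugacy.
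\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
Any point of the slice can play the role of $f$, so we work near $f\in\An_a$. By Lemma~\ref{lem:conj}, maps in $\T_f$ near $f$ lie in $\mathcal N$. Conversely, let $g\in\mathcal N$ be real and keep the relations. By Proposition~\ref{prop:zero} and Lemma~\ref{lem:conj}, $w$ is a symmetric qc conjugacy on a neighbourhood of $X$. Hence $X_g=w(X)$, and all cycles in $X_g$ are repelling. By Lemma~\ref{lem:basins}, $g\in\T_f$. So near $f$ the slice consists of the real maps in $\mathcal N$ which keep the relations.

The second set of conditions in \eqref{eq:rel} consists of $|\Sigma|-\zeta(f)$ equations in $g$ and in $|\Sigma|-(\nu-\nu')$ further unknowns $y_g$. By Proposition~\ref{prop:onto}, these equations and $\Phi=0$ have independent differentials. The equations determine the $y_g$ as analytic functions of $g$. So we obtain a complex submanifold of $\B$ of codimension
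\[
\nu'+\big(|\Sigma|-\zeta(f)\big)-\big(|\Sigma|-\nu+\nu'\big)=\nu-\zeta(f).
\]
It is invariant under complex conjugation, since the condition that $w=H$ off $U$ is. Its real points therefore form a real analytic submanifold of the same codimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
Only the topologies remain to be compared. It suffices to find a $C^\infty$ neighbourhood $\mathcal O$ of $f$ in which $\T_f$ is closed. For $\mathcal O$ is open in $\An$, and a subset of $\T_f\cap\mathcal O$ which is closed in each slice is then closed in $\mathcal O$.

Fix a real partition of small mesh. Choose $\mathcal O$ so small that Lemma~\ref{lem:basins} applies and the following persist: the set $Q$, the repelling cycles hit by critical orbits, the attraction of $I\setminus\inter M$, and the inequality of Lemma~\ref{lem:schw} on $M$. Let $g\in\mathcal O$ be a limit of maps $g_n\in\T_f$, with conjugacies $h_n$.

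An attracting cycle in $X_g$ would persist for $g_n$, so there is none. Suppose that $X_g$ contains a parabolic cycle of period $m$. Its immediate basin consists of short intervals, on which the Schwarzian derivative is negative in the charts of Lemma~\ref{lem:schw}. By Singer's theorem \cite[\S II.6]{dMvS} it attracts a critical point $c$. For all large $k$, no special point lies between or at $g^k(c)$ and $g^{k+m}(c)$. For each such $k$ the same holds for $g_n$ with $n$ large, and hence for $f$. By Lemma~\ref{lem:sep}, the corresponding critical point of $f$ lands on a repelling cycle. Then so does $c$, a contradiction. Thus all cycles of $g$ are hyperbolic.

The maps $h_n|X$ and their inverses are equicontinuous. Otherwise an interval with endpoints in the real Julia set of one of $f,g$ would correspond in the limit to a single point in the real Julia set of the other. By repeated use of Lemma~\ref{lem:sep}, the orbit of that point would hit turning points infinitely often. This would give a periodic critical point, which is impossible. So a subsequence of $h_n|X$ converges to a conjugacy onto $X_g$, and $g\in\T_f$ by Lemma~\ref{lem:basins}.
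\end{proof}

\section{Conjugacy classes are path connected}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $h$ be a qs conjugacy from $f$ to $g$, extended as a conjugacy slightly beyond $I$. Choose a real partition $(M,Q)$ so fine that Theorem~\ref{thm:markov} applies both to it and to $(h(M),h(Q))$. The closure $Z$ of $I\setminus\ov U$ is a compact subset of the basins, and $f(Z)\subset Z\setminus\ov U$.

There is a symmetric qc conjugacy $H$ on a complex neighbourhood of $Z$ which agrees with $h$ on $\partial M\cap I$ and on the attracted critical orbits. To get it, choose diffeomorphisms between the quotient tori of corresponding attracting cycles which match the finitely many marked real points. Then lift finitely many times along the real line. This map is smooth near $\partial M\cap I$. We choose the germs of the sides for $g$ there to be the images of those for $f$.

Next define $H$ on $\Gamma$. For $q\in Q$, map the arcs of $s_q\setminus\ov U$ diffeomorphically to the corresponding arcs for $g$, and spread this over the sides by pulling back. On the rest of $\partial V$ take piecewise diffeomorphisms, and on $\partial U$ take their lifts. All choices are symmetric and agree with $H$ near $Z$. The arrangement of the pieces $U_i\subset V_J$ is determined by their real traces, so $H$ extends to a homeomorphism of the plane. The complementary domains are bounded by quasicircles. The boundary maps are piecewise smooth off $Q_1$ and self-similar at $Q_1$, hence qs. So the extension can be taken symmetric and qc.

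Proposition~\ref{prop:pullback} gives a conjugacy $H_\infty$ on $\ov U$. It agrees with $H$ off $U$, so it is a conjugacy on a neighbourhood of all of $I$. Let $\mu$ be its Beltrami coefficient, and let $w_t$ be the qc map with coefficient $t\mu$ which fixes $\pm1$ and $\infty$. Then $f_t=w_t\circ f\circ w_t^{-1}$, $t\in[0,1]$, is a real analytic path from $f$ to $g$ in $\T_f\cap\A_{a'}$, for some $a'\le a$.

To return to $\A_a$ we argue as in \cite[\S9]{ALM}. By Theorem~\ref{thmA}, $\T_f\cap\A_{a'}$ has finite codimension in $\A_{a'}$. Choose a continuous frame $e_j(t)$ of a complement to its tangent space along the path. Approximate $f_t$ and $e_j(t)$ in $\A_{a'}$ by polynomials $\tilde f_t$ and $\tilde e_j(t)$ in $t$ with coefficients in $\A_a$, keeping $\tilde f_0=f$ and $\tilde f_1=g$. By the implicit function theorem there are unique small $\tau_j(t)$ with $\tilde f_t+\sum_j\tau_j(t)\tilde e_j(t)\in\T_f$. They are analytic in $t$ and vanish at $t=0,1$. This is the required path.
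\end{proof}

\part*{Appendix and References}
\appendix

\section{Proofs of Proposition~\ref{prop:metric} and Theorem~\ref{thm:exp}}

\subsection{Charts with negative Schwarzian derivative}
We use \cite[Theorem C]{vSV}: the critical points in $X$ have a neighbourhood $W$ such that $Sf^{n+1}(x)<0$ whenever $x_n\in W$. Here $S$ is the Schwarzian derivative. For unimodal maps, the next lemma goes back to \cite{GSS}.

\begin{lem}\label{lem:schw}
There is a real polynomial $s$ with $Sf+(s\circ f)(f')^2<s$ near $X$.
\end{lem}
\begin{proof}
It suffices to find a continuous $s$ on $X$. Put $\mathcal Lu=(u\circ f)(f')^2$, so that $Sf^n=\sum_{j<n}\mathcal L^jSf$. Note that $Sf$ is continuous, with value $-\infty$ at the critical points.

If there is no such $s$, the Hahn--Banach theorem separates the range of $\mathcal L-1$ from the open convex set $\{u\in C(X):u+Sf<0\}$. This gives a probability measure $m$ with $\int\mathcal Lu\,dm=\int u\,dm$ for all $u$, and with $\int Sf\,dm\ge0$. Hence $m$ gives no mass to preimages of critical points, $\int(Df^n)^2dm=1$, and $\int Sf^n\,dm\ge0$.

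If $x$ first enters $W$ at a time $k<N$, put $u_N(x)=-Sf^{k+1}(x)>0$. Otherwise put $u_N(x)=0$. Cut the orbit $x_0,\dots,x_{n-1}$ after each visit to $W$. Each complete block contributes negatively to $Sf^n(x)$. By Ma\~n\'e's theorem, the final incomplete block contributes at most $C(Df^n(x))^2$. So
\[
Sf^n\le C(Df^n)^2-\sum_{j<n-N-1}\mathcal L^j(1_W\mathcal Lu_N).
\]
All terms of the sum have the same integral. Letting $n\to\infty$ shows that this integral is zero. So $m$-almost every orbit visits $W$ at most once. Then $|Df^n|\to\infty$ almost everywhere, which contradicts Fatou's lemma.
\end{proof}

We use the real local solutions of $S\phi=s$ as charts. They differ by real M\"obius maps, and in them $Sf<0$ near $X$. Let $\rho$ be the metric which is $|dz|/|\im z|$ in these charts. All estimates below are local along an orbit, and we make them in these charts.

\begin{proof}[Proof of Proposition~\ref{prop:metric}]
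For a real analytic local diffeomorphism $\psi$, Taylor expansion gives
\[
\|D\psi(x+iy)\|_\rho=1-\tfrac13S\psi(x)\,y^2+O(y^4).
\]
This proves the claim away from the critical points. Near a critical point $c$, write $f=f(c)\pm\psi^\ell$, and let $\vartheta=\arg\psi(z)$. The power map expands by the factor $\ell|\sin\vartheta|/|\sin\ell\vartheta|\ge1+(\sin^2\vartheta)/\ell$. Since $|\sin\vartheta|\asymp|y|/|z-c|$, this dominates the factor $1+O(y^2)$ coming from $\psi$.
\end{proof}

Small half-discs centred on $\R$ are $\rho$-convex. So the branches of $f^{-1}$ on them do not increase $\rho$-distances.

\subsection{Pullbacks of bounded order}
For an open interval $J$, let $B(J,x,R)$ be the ball of radius $R$ about $x\in J$ in the hyperbolic metric of $\C_J=\C\setminus(\R\setminus J)$. Let $\rho_J$ be the density of this metric. Given $x\in X$ and an interval $J_n\ni x_n$, its real pullbacks $J_k\ni x_k$ form a \emph{chain}. The \emph{order} of the chain is the number of $k<n$ for which $J_k$ contains a critical point.

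\begin{lem}\label{lem:koebe}
Given $d$, $R$ and $\epsilon$, there is $r>0$ such that if $|J_n|<r$ and the chain has order at most $d$, then all pullbacks of $B(J_n,x_n,R)$ along $x_0,\dots,x_n$ have diameter less than $\epsilon$.
\end{lem}
\begin{proof}
By the contraction principle all $J_k$ are short. So it suffices to show that the pullbacks lie in $B(J_k,x_k,R')$, with $R'$ depending only on $d$ and $R$.

Suppose that $f\colon J_k\to J_{k+1}$ is a diffeomorphism, with inverse $\phi$, and let $b\in J_{k+1}$. Compare the $\rho$-distance from $z$ to $b+it$ with the distance between their images, and let $t\to0$. As in Julia's lemma, this gives
\[
\frac{|\phi(z)-\phi(b)|^2}{|\im\phi(z)|}\le|\phi'(b)|\,\frac{|z-b|^2}{|\im z|}.
\]
Also $\rho_{J_k}(\phi(b))|\phi'(b)|\le\rho_{J_{k+1}}(b)$, because $Sf<0$. Let $G(J,x,R)$ be the union of the closed discs of diameter $R/\rho_J(b)$ which touch $\R$ at the points $b\in J\cap B(J,x,R)$. Then $\phi$ maps $G(J_{k+1},x_{k+1},R)$ into $G(J_k,x_k,R)$. Each set $B(J,x,R)$ lies in some $G(J,x,R_1)$, and this lies in some $B(J,x,R_2)$, with $R_1,R_2$ depending only on $R$. So any number of consecutive diffeomorphic steps enlarges the radius by a bounded amount.

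At a critical step, let $\Delta$ be the intersection of $\C_{J_{k+1}}$ with a disc of fixed size about $x_{k+1}$. Its pullback $\Delta'$ is a symmetric disc with real trace $J_k$, so $\Delta'\subset\C_{J_k}$. The map $f\colon\Delta'\to\Delta$ has bounded degree. So it pulls back balls of bounded hyperbolic radius to sets whose components have bounded hyperbolic diameter.
\end{proof}

\subsection{Complex bounds}
A \emph{puzzle interval} of depth $k$ is a component of $I\setminus f^{-k}(Z)$, where $Z\subset X$ is finite and forward invariant and contains $\partial I$. For fixed $Z$, two puzzle intervals are nested or disjoint. The chain of a puzzle interval along a first entry has order at most $\nu$.

Let $c$ be a recurrent non-periodic critical point. A \emph{child} of a puzzle interval is a pullback which contains a critical point of $\omega(c)$ and whose chain has order one. One says that $f$ is \emph{persistently recurrent} on $\omega(c)$ if every puzzle interval containing a critical point of $\omega(c)$ has finitely many children.

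\begin{thm}[{\cite[Theorems 1.1 and 1.2]{CvST}}]\label{thm:cb}
Let $f$ be persistently recurrent on $\omega(c)$. There are $d$, $\beta>0$ and arbitrarily small symmetric Jordan discs $D\ni c$ for which one of the following holds.
\begin{enumerate}
\item $T=D\cap\R$ is a puzzle interval. Each branch of the first return map to $T$ whose domain meets $\omega(c)$ extends to a branched covering $f^m\colon D'\to D$.
\item There is a periodic interval $T\ni c$ of period $m$, with $f^m(\partial T)\subset\partial T$. Its return map extends to a polynomial-like map $f^m\colon D'\to D$ with no real critical points outside $T$.
\end{enumerate}
In both cases the degree is at most $d$ and $\operatorname{mod}(D\setminus\ov{D'})\ge\beta$.
\end{thm}

In case (2), if $D$ is small, the filled Julia set meets $\R$ in $\ov T$. Otherwise the monotone dynamics outside $T$ would produce a non-repelling cycle in $D$.

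\subsection{Proof of Theorem~\ref{thm:exp}}
The dichotomy used in the next proof is standard in puzzle theory; compare \cite{KSS1}.

\begin{lem}\label{lem:small}
For each $x\in X$ and $\epsilon>0$ there are $r>0$ and infinitely many $n$ such that all pullbacks of $D(x_n,r)$ along $x_0,\dots,x_n$ have diameter less than $\epsilon$.
\end{lem}
\begin{proof}
This is clear if $x$ is eventually periodic. It follows from Lemma~\ref{lem:koebe} if, for some $r$, the chains of $(x_n-r,x_n+r)$ have bounded order for infinitely many $n$. Assume that neither is the case. Then $\omega(x)$ contains a critical point $c$, by the contraction principle. Moreover:
\begin{quote}
$(*)$ for each puzzle interval $T$, the order of its chain along $x_0,\dots,x_n$ tends to infinity as $n\to\infty$ with $x_n\in T$.
\end{quote}
Indeed, points $x_n\in T$ with bounded order cannot accumulate inside $T$. If they accumulate on $\partial T$, which is eventually periodic, follow each of them until it is at a definite distance from the cycle. An interval of fixed size about the resulting point pulls back diffeomorphically into $T$, and so has bounded order. This is again excluded.

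The set $\omega(x)$ is minimal. For suppose that the orbit of $y\in\omega(x)$ is not dense in it. Eventually periodic points are dense in $X$ and include the endpoints of gaps. So there is a puzzle interval $T$ which $x$ visits infinitely often and whose closure misses the orbit of $y$. For the same $Z$, take a puzzle interval $T_k$ of depth $k$ which $x$ visits, with $y\in\ov T_k$. Follow $x$ to its first entry to $T_k$, and then to its next entry to $T$. The pullback of $T$ over the second stretch does not have $y$ in its closure. So it lies in $T_k$, and the stretch is longer than $k$. The total order is at most $2\nu$, contradicting $(*)$.

So $\omega(x)=\omega(c)$. The orbit of $x$ enters every child of a puzzle interval, and the first entry gives a chain of order at most $\nu+1$. By $(*)$, $f$ is persistently recurrent on $\omega(c)$.

Take a small disc $D$ from Theorem~\ref{thm:cb}. The set $\omega(c)$ misses $\partial T$. So there is a first visit $n_1$ of $x$ to $T$ from which on all returns use the branches in that theorem. For a suitable $r$ and infinitely many visits $n$, the disc $D(x_n,r)$ has hyperbolic diameter at most one in $D$. Pull it back one return at a time. At each visit the pullback lies in some $D'$, so it has bounded diameter in $\C_{D\cap\R}$. By Lemma~\ref{lem:koebe}, all pullbacks down to time $n_1$ are small.

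To continue to time $0$ by the same lemma, we need a bound, independent of $D$, on the order of a suitable chain. Critical points outside $\omega(c)$ occur in a chain of short intervals only before a fixed time. So we count those in $\omega(c)$.

In case (1) take the chain of $T$. Either $n_1$ is the first entry, or the previous visit lies in a return domain which misses $\omega(c)$. In the latter case all earlier intervals of the chain miss $\omega(c)$ too. So the count is at most $\nu$.

In case (2), $n_1$ is the first entry to $T$. Let $F=f^m\colon D'\to D$, and take the chain $J_k$ of $J_{n_1}=F^{-2}(D)\cap\R$. For large $n$ the pullback at time $n_1$ lies in $F^{-3}(D)$, which has bounded diameter in $\C_{J_{n_1}}$. Consider the $m$ \emph{cycle intervals}, the pullbacks of $T$ along the orbit of $c$. They are disjoint, they cover $\omega(c)$, and $f$ maps their endpoints to endpoints.

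Suppose that $J_k$ meets $\omega(c)$ for some $k\le n_1-2m$. As $x_k$ lies in no cycle interval, $J_k$ contains an endpoint of one. The image $e\in J_{n_1-m}$ of this endpoint satisfies $f^{2m}(e)=e$. Then $f^m(e)\in F^{-2}(D)$ is periodic for $F$, so $e\in\ov T$. Hence $J_{n_1-m}\subset D'$, and $x_{n_1-m}$ lies in the filled Julia set, so in $T$. This contradicts the choice of $n_1$.

So only the last $2m$ steps count. The interval $J_{n_1}$ meets at most five cycle intervals, because the closure of each contains a fixed point of $f^m$, and the fixed points in $J_{n_1}$ lie in $\ov T$. So each critical point of $\omega(c)$ occurs at most ten times in the chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The pairs $(x,z)$ satisfying the hypothesis form a compact invariant set. If $z$ is real, then $z\in X$ and $f$ is monotone on each $[x_k,z_k]$. These intervals are too close to $X$ to contain an attracting periodic point, so $z=x$ by Lemma~\ref{lem:sep}. By compactness, for each $r>0$ there is $t(r)>0$ such that $|z-x|\ge r$ implies $|\im z|\ge t(r)$ for all such pairs.

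Suppose that $z\ne x$. By linking, $z_k\neq x_k$ for all $k$, and so no $z_k$ is real. Let $\phi_k$ be the branch of $f^{-1}$ on a half-disc which sends $x_{k+1}$ to $x_k$ and $z_{k+1}$ to $z_k$. Apply Lemma~\ref{lem:small} with $\epsilon=|z-x|/2$, and call the resulting times \emph{good}. At a good time $n$ we have $z_n\notin D(x_n,r)$, since otherwise $|z-x|<\epsilon$. So $|\im z_n|\ge t(r)$.

Let $y_n=x_n\pm ir/2$ lie on the same side of $\R$ as $z_n$, and put $y_k=\phi_k(y_{k+1})$ for $k<n$. Then $|y_k-x_k|<\epsilon$. The $\rho$-distance from $y_n$ to $z_n$ is bounded independently of $n$, and it does not increase under the $\phi_k$. At each earlier good time the connecting path stays at a definite height. So by Proposition~\ref{prop:metric} its length shrinks by a definite factor. Hence $y_0\to z$ as $n\to\infty$, and $|z-x|\le\epsilon$. This is a contradiction.
\end{proof}

\end{document}
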